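# A converse to the Das–Resnick theorem: ranks characterise non-product conditional extreme value models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Resnick showed that their rank-based Hillish statistic converges if a bivariate conditional extreme value (CEV) model holds with a continuous limit law. We replace this implication by an equivalence, valid in every dimension and allowing atoms in the limit. A non-product CEV model holds on some monotone marginal scale if and only if the *Hillish curve*, whose integral is the Hillish statistic, converges with an explicit sign pattern. We show that the Hillish statistics alone do not give such a converse, and that the product case has to be excluded. We also prove a normal approximation for the Hillish statistic with a universal error bound.

## 1. Setting and known results

Let $(X,Y)\in\mathbb R^d\times\mathbb R$ have continuous one-dimensional marginal distribution functions. This is the only standing assumption. Put
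$$Z=-\log(1-F_Y(Y)),\qquad P_t=P(\,\cdot\mid Z>t),\quad t\ge0 .$$
Then $Z$ is standard exponential. Operations on vectors are coordinatewise, and $\|\cdot\|$ is the supremum norm.

**The model.** Let $X'$ be a random vector in $[-\infty,\infty]^d$. We say that $(X',Y)$ is *CEV* if there are $\alpha_t>0$ and $\beta_t$ such that, as $t\to\infty$:

* the $P_t$-law of $W_t=(X'-\beta_t)/\alpha_t$ converges weakly to a probability law $H$ on $\mathbb R^d$ with non-degenerate margins $H_i$;
* in each coordinate there are $\rho,\kappa\in\mathbb R$ such that, for all real $s$,
$$\alpha_{t+s}/\alpha_t\to e^{\rho s},\qquad (\beta_{t+s}-\beta_t)/\alpha_t\to\kappa\int_0^se^{\rho r}dr .$$

Infinite values of $X'$ thus have vanishing $P_t$-probability. With $T_sx=e^{\rho s}x+\kappa\int_0^se^{\rho r}dr$, the two conditions give
$$e^tP(W_t\le x,\ Z>t+s)\to e^{-s}H(T_{-s}x)$$
at continuity points.

This is the model of Heffernan and Resnick [11], with $Y$ standardised and with no mass at infinity (see [4]). In their formulation the second condition is a consequence of convergence of types [11, Proposition 1]. A coordinate is *non-product* if $(\rho,\kappa)\ne(0,0)$; equivalently, its joint limit with $Y$ is not a product measure. Whether $Y$ itself lies in a domain of attraction is a separate univariate question, which ranks cannot address.

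**The Hillish statistic.** Take an i.i.d. sample of size $n$ and keep the $k$ observations with the largest $Y$-values. Let $R_j\in\{1,\dots,k\}^d$ be the vector of $X$-ranks, among these $k$, of the observation with the $j$-th largest $Y$. For $d=1$ the Hillish statistic is
$$\widehat I^+=\frac1k\sum_{j=1}^k\log\frac kj\,\log\frac k{R_j}.$$
Let $\widehat I^-$ be the same statistic for $(-X,Y)$. A sequence $k=k_n$ is *intermediate* if $k\to\infty$ and $k/n\to0$.

> **Theorem (Das and Resnick [1, Propositions 2.2 and 2.3]).** Let $d=1$, let $(X,Y)$ follow a CEV model with continuous $H$, and let $k$ be intermediate. Then $\widehat I^\pm$ converge in probability to constants. The limit measure is a product if and only if both constants equal $1$.

This is also the form in which later work uses the result [2, 3, 13]. It assumes the model that is to be detected. Applications argue in the opposite direction, from a stable plot to the model, and I know of no theorem in that direction. For the univariate Hill estimator, the corresponding converse is Mason's theorem [14]. Das and Resnick leave open the asymptotic distributions of their statistics and detection in higher dimensions.

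Several other results are related. Drees and Janßen [4] give counterexamples and sufficient conditions for standardising $X$ in a CEV model. Durante and Jaworski [6] classify the bivariate copulas that are invariant under truncation of one variable, and limits under such truncation are studied in [5]. Estimation within the model is treated in [7], and tests of independence between exceedances and covariates in [17].

## 2. Results

Define the **Hillish curve** (a field when $d>1$) by
$$\widehat M_{k,n}(u)=\frac1k\sum_{j=1}^k\log\frac kj\;\mathbf 1\{R_j\le ku\},\qquad u\in[0,1]^d .$$
For $d=1$ we have exactly $\widehat I^+=\int_0^1\widehat M_{k,n}(u)\,du/u$.

We say that the curve **stabilises at $u$** if $\widehat M_{k_n,n}(u)$ converges in distribution for one intermediate sequence with $k_{n+1}/k_n\to1$, for example $k_n=\lfloor\sqrt n\rfloor$. By Lemma 1 below, it then converges in probability to a constant $M(u)$ along every intermediate sequence. Write
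$$m^i(w)=M(1,\dots,1,w,1,\dots,1)-w,$$
with $w$ in position $i$. The index $i$ is dropped when $d=1$.

**Theorem A (main theorem).** The following are equivalent.

1. There are nondecreasing maps $h_i:\mathbb R\to[-\infty,\infty]$ such that $((h_i(X_i))_{i\le d},Y)$ is CEV with every coordinate non-product.
2. There are signs $\varepsilon_i\in\{-1,1\}$ and numbers $0\le a_i\le b_i\le1$ with $b_i-a_i<1$, such that the Hillish curve stabilises at every point of $K=\prod_i([0,a_i]\cup[b_i,1])$ and
$$\varepsilon_im^i>0\ \text{ on }(0,a_i),\qquad m^i(a_i)=m^i(b_i)=0,\qquad \varepsilon_im^i<0\ \text{ on }(b_i,1).$$

In both directions, $b_i-a_i$ is the mass of the only possible atom of $H_i$. Under condition 2, the $h_i$ can be chosen so that $\alpha^i_t=e^{\varepsilon_it}$ and $\beta_t=0$.

The maps $h_i$ are unavoidable, because ranks do not see the marginal scale. In the setting of [1], the theorem says:

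> A non-product CEV model with continuous $H$ holds on some monotone scale of $X$ if and only if the Hillish curve stabilises on $[0,1]$ and, inside $(0,1)$, its limit either avoids the diagonal or meets it exactly once and crosses it there.

The next theorem describes stabilisation without the sign condition. Let
$$F^i_t(x)=P_t(X_i\le x),\qquad U_t=(F^i_t(X_i))_{i\le d},\qquad V_t=e^{-(Z-t)} .$$
Then $C_t(u,v)=P_t(U_t\le u,\,V_t\le v)$ is the copula of $(X,-Z)$ under $P_t$. For $d=1$ let $\Pi(u,v)=uv$. The population versions of the curve are
$$M_t(u)=\int_0^1C_t(u,v)\frac{dv}v,\qquad m_t^i(w)=M_t(1,\dots,w,\dots,1)-w .$$

**Theorem B.** The Hillish curve stabilises on $[0,1]^d$ if and only if $C_t$ converges to a copula $C$. In that case $M$ determines $C$, and $C(u,v)\equiv vC(u,1)$ if and only if $m^i\equiv0$ for all $i$. Moreover, for $d=1$, every law satisfies
$$\|C_t-\Pi\|\le2\sup_{r\ge t}\|m_r\|.\tag{1}$$

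For the distributional result let $d=1$. For a copula $C$ and $(U,V)\sim C$, put
$$I^+(C)=E[\log U\log V],\quad \eta_1(u)=E\frac{|\log V|\mathbf 1\{U\ge u\}}U,\quad \eta_2(v)=E\frac{|\log U|\mathbf 1\{V\ge v\}}V,$$
$$\xi^+_C=\log U\log V-\eta_1(U)-\eta_2(V)+2-I^+(C).$$
Define $I^-(C)$ and $\xi^-_C$ in the same way from $(1-U,V)$. Let $\tau$ be the $(k+1)$-th largest $Z$-value in the sample, and let $d_W$ be the Wasserstein-1 distance.

**Theorem C.** There is an absolute constant $c$ such that, for every law and all $2\le k<n$, almost surely
$$d_W\Big(\mathcal L\big(\sqrt k\,(\widehat I^\pm-I^\pm(C_\tau))\mid\tau\big),\ N(0,\operatorname{Var}\xi^\pm_{C_\tau})\Big)\le\frac{c\log^2k}{\sqrt k}.$$
If $C_t\to C$ and $k$ is intermediate, then $\widehat I^\pm\to I^\pm(C)$ in probability. Also, the pair $\sqrt k(\widehat I^\pm-I^\pm(C_\tau))$ is asymptotically centred normal, with the covariance matrix of $(\xi_C^+,\xi_C^-)$. For $C=\Pi$ both variances are $1$ and the covariance is $1-\pi^2/6$.

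Every CEV model with continuous $H$ satisfies $C_t\to C$, by (7) below. No second-order or smoothness condition is used. A rate of convergence is needed only to replace the centring $I^\pm(C_\tau)$ by its limit.

Drees and Janßen [4, Section 3] suggest that a product limit may rule out any standardisation whose limit has no mass at $0$ or $\infty$. Under our standing assumption this is true, and there is an exact criterion.

**Corollary D.** Let $d=1$. There is a monotone $f:\mathbb R\to[0,\infty]$ for which the $P_t$-law of $e^{-t}f(X)$ converges to a non-degenerate law on $(0,\infty)$ if and only if the Hillish curve stabilises on $[0,1]$ and $m$ has no zero in $(0,1)$. This never happens when $(X,Y)$ is CEV with a product limit.

Finally, two natural strengthenings of Theorem A are false.

**Proposition E.** Let $d=1$.

1. There is a law with $C_t\to\Pi$ such that $(h(X),Y)$ is not CEV for any nondecreasing $h$.
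2. There is a law for which $\widehat I^\pm\to1$, and Kendall's tau of the $k$ retained observations tends to $0$, along every intermediate sequence. Yet $Y$ is a function of $X$, and no nondecreasing $h$ makes $(h(X),Y)$ CEV with continuous $H$.

An independent pair is CEV and has $C_t=\Pi$. So by part 1, even the full limit copula cannot decide whether a product CEV model holds. By part 2, the three rank statistics of [1] cannot replace the curve.

## 3. From the sample to the population

Let $\omega(\delta)=\int_0^1\min(\delta,v)\,dv/v$. This function is concave and nondecreasing, and equals $\delta(1+\log(1/\delta))$ for $\delta\le1$. Copulas are 1-Lipschitz in each variable, and $0\le C_t(u,v)\le v$. Hence
$$|M_t(u)-M_t(u')|\le\omega\Big(\sum_i|u_i-u'_i|\Big).\tag{2}$$

**Lemma 1.** For $2\le k<n$,
$$E\|\widehat M_{k,n}-M_{\log(n/k)}\|\le c_d\,k^{-1/2}\log k .$$
The curve stabilises at $u$ if and only if $M(u)=\lim_{t\to\infty}M_t(u)$ exists. In that case $\widehat M_{k,n}(u)\to M(u)$ in probability along every intermediate sequence.

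*Proof.* We have $|P_t(B)-P_{t'}(B)|\le|t-t'|$ for every event $B$. Comparing the joint distribution functions and their $d+1$ margins gives
$$\|C_t-C_{t'}\|\le(d+2)|t-t'|.\tag{3}$$
By Rényi's representation, $\tau$ is a sum of independent exponentials with means $1/i$, $k<i\le n$. So $E|\tau-\log(n/k)|\le2/\sqrt k$.

Given $\tau$, the retained observations, in their original order, are i.i.d. with law $P_\tau$. Their values of $(U_\tau,V_\tau)$ form a sample from $C_\tau$ whose rank vectors are the $(R_j,j)$. Let $G$ be the empirical distribution function of this sample and put $\Delta=\|G-C_\tau\|$. The multivariate Dvoretzky–Kiefer–Wolfowitz inequality [12] gives $E\Delta\le c_d/\sqrt k$, whatever the underlying law.

The function
$$\widehat C(u,v)=\frac1k\sum_j\mathbf 1\{R_j\le ku,\ j\le kv\}$$
equals $G$ evaluated at the marginal order statistics of orders $\lfloor ku_i\rfloor$ and $\lfloor kv\rfloor$, where order $0$ means the value $0$. These lie within $\Delta+1/k$ of $u_i$ and $v$. Thus $\|\widehat C-C_\tau\|\le(d+2)(\Delta+1/k)$, and (3) gives $E\|\widehat C-C_{\log(n/k)}\|\le c_d/\sqrt k$.

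Since $\widehat C\le v$ and $\widehat M_{k,n}(u)=\int_0^1\widehat C(u,v)\,dv/v$, we have $\|\widehat M_{k,n}-M_t\|\le\omega(\|\widehat C-C_t\|)$. Jensen's inequality now gives the stated bound.

If $M_t(u)$ converges, the bound gives convergence in probability along every intermediate sequence. Conversely, stabilisation and the bound force $M_{t_n}(u)$ to converge, where $t_n=\log(n/k_n)\to\infty$ and $t_{n+1}-t_n\to0$. By (3), $t\mapsto M_t(u)$ is uniformly continuous, so it converges. ∎

## 4. A maximum principle, and the proof of Theorem B

Let $C_t^i$ be the copula of $(U_t^i,V_t)$. For $s\ge0$ define
$$g^i_{t,s}(w)=e^sC^i_t(w,e^{-s}),\qquad g_{t,s}(u)=(g^i_{t,s}(u_i))_{i\le d}.$$
Each $g^i_{t,s}$ is a nondecreasing, $e^s$-Lipschitz map of $[0,1]$ into itself, and $g_{t,0}$ is the identity. Since $P_{t+s}=P_t(\,\cdot\mid V_t<e^{-s})$,
$$F^i_{t+s}=g^i_{t,s}\circ F^i_t,\qquad g_{t,s+r}=g_{t+s,r}\circ g_{t,s}.\tag{4}$$

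Given $u$, choose $x\in[-\infty,\infty]^d$ with $F_t^i(x_i)=u_i$. By Fubini's theorem and (4),
$$N_t(u,s):=\int_0^{e^{-s}}C_t(u,v)\frac{dv}v=E_t\big[(Z-t-s)_+\mathbf 1\{X\le x\}\big]=e^{-s}M_{t+s}(g_{t,s}(u)).\tag{5}$$
This is a version of the integrated-tail identity behind Karamata's theorem. We will also use the following fact.

$(*)$ *If $u$ is fixed and $N_t(u,s)$ converges for every $s$, then $C_t(u,\cdot)$ converges uniformly.*

Indeed, the functions $C_t(u,\cdot)$ are 1-Lipschitz and bounded by $v$. All their subsequential limits have the same integrals in (5), so they coincide.

The difficulty in recovering $C_t$ from $M_t$ is that the right side of (5) is evaluated at the unknown point $g_{t,s}(u)$. The next lemma deals with this.

**Lemma 2 (maximum principle).** Let $d=1$. Consider two laws, the second marked by tildes, and fix $t,t',u$. There is $s_*\ge0$ such that $g_{t,s_*}(u)=\tilde g_{t',s_*}(u)=:w$ and
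$$\sup_{s\ge0}|N_t(u,s)-\tilde N_{t'}(u,s)|=e^{-s_*}\,|M_{t+s_*}(w)-\tilde M_{t'+s_*}(w)|.\tag{6}$$

*Proof.* The function $D(s)=N_t(u,s)-\tilde N_{t'}(u,s)$ tends to $0$ at infinity and has the continuous derivative
$$D'(s)=-e^{-s}\big(g_{t,s}(u)-\tilde g_{t',s}(u)\big).$$
Let $s_*$ maximise $|D|$. If $s_*=0$, both $g$-values equal $u$. If $s_*>0$, then $D'(s_*)=0$, so they are again equal. Now apply (5) at $s_*$. ∎

**Lemma 3.** Let $d=1$ and $J=[p,q]\subset[0,1]$. Suppose $m_t\to m$ on $J$ and $m(p)=m(q)=0$. Then $g_{t,s}(u)$ converges to a limit $g_s(u)\in J$, uniformly for $u\in J$ and bounded $s$. Moreover $g_s(p)=p$ and $g_s(q)=q$.

*Proof.* First compare with an independent pair, for which $\tilde g_{t,s}(u)=\tilde M_t(u)=u$. At $u=p$, Lemma 2 has $w=p$ and gives
$$\sup_s|N_t(p,s)-pe^{-s}|\le\sup_{r\ge t}|m_r(p)|\to0 .$$
By $(*)$, $g_{t,s}(p)\to p$ uniformly for bounded $s$. The same holds at $q$. By monotonicity, the distance from $g_{t,s}(u)$ to $J$ tends to $0$, uniformly for $u\in J$ and bounded $s$.

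Now compare the law with itself, with $u\in J$ and $t,t'\to\infty$. Fix $S>0$. If $s_*>S$, the right side of (6) is at most $e^{-S}$. If $s_*\le S$, then $w$ is within $o(1)$ of $J$. By (2), the $M_t$ are equicontinuous and converge uniformly on $J$, so the right side of (6) is then $o(1)$.

Since $S$ is arbitrary, $N_t(u,s)$ is Cauchy in $t$. Apply $(*)$. Uniformity in $u$ follows from the Lipschitz bound. ∎

**Lemma 4.** Let $K=\prod_i([0,a_i]\cup[b_i,1])$ with $a_i\le b_i$. If $M_t\to M$ on $K$ and $m^i(a_i)=m^i(b_i)=0$ for all $i$, then $C_t$ converges on $K\times[0,1]$.

*Proof.* We always have $m_t^i(0)=m_t^i(1)=0$, so Lemma 3 applies to each of the intervals $[0,a_i]$ and $[b_i,1]$. Hence $g_{t,s}(u)\to g_s(u)\in K$ for $u\in K$. By (2) and (5), $N_t(u,s)\to e^{-s}M(g_s(u))$. Apply $(*)$. ∎

**Proof of Theorem B.** If $C_t$ converges, so does $M_t$, by dominated convergence. The converse is Lemma 4 with $a_i=b_i=0$. Lemma 1 translates this into the statement about stabilisation.

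If two laws have the same limit $M$, Lemma 2 shows that they have the same maps $g^i_s$. The identity
$$\int_0^{e^{-s}}C(u,v)\,\frac{dv}v=e^{-s}M(g_s(u))$$
then shows that they have the same $C$. If all $m^i$ vanish, Lemma 3 with $p=q$ shows that $g_s$ is the identity, and the same formula gives $C(u,v)=vM(u)$. Conversely, $C(u,v)\equiv vC(u,1)$ gives $m^i\equiv0$ directly.

To prove (1), let $\delta=\sup_{r\ge t}\|m_r\|$, $f(s)=g_{t,s}(u)$ and $A(s)=e^sN_t(u,s)$. By (5),
$$A'(s)=A(s)-f(s)=m_{t+s}(f(s)).$$
So $|A'|\le\delta$ and $|A-f|\le\delta$, which gives $|f(s)-u|\le(s+2)\delta$. Therefore $|C_t(u,e^{-s})-ue^{-s}|\le(s+2)e^{-s}\delta\le2\delta$. ∎

## 5. Proof of Theorem A

### 5.1 The model implies the sign pattern

Suppose $(h(X),Y)$ is CEV, for the moment with arbitrary $\rho$ and $\kappa$, and let $W\sim H$. Under $P_{t+s}$ we have $W_t\Rightarrow T_sW$. Since $P_{t+s}\le e^sP_t$ for $s\ge0$, the law of $T_sW$ is at most $e^sH$ as a measure.

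Let each $x_i$ be a continuity point of $H_i$, and put $u_i=H_i(x_i)$. Because $h_i$ is nondecreasing, the event $\{W_t^i\le x_i\}$ equals $\{U^i_t\le u^i_t\}$ $P_t$-almost surely, where $u_t^i=P_t(W_t^i\le x_i)\to u_i$. Thus $C_t(u_t,e^{-s})=e^{-s}P_{t+s}(W_t\le x)$. By the domination just noted, $x$ is also a continuity point for $T_sW$. Hence
$$C_t(u,e^{-s})\to e^{-s}H(T_{-s}x),\qquad M_t(u)\to\int_0^\infty e^{-s}H(T_{-s}x)\,ds.\tag{7}$$
By (2), $M_t$ converges on the closure of the set of such $u$.

Fix a coordinate and drop its index. At continuity points $x$, (7) gives
$$m(H(x))=\int_0^\infty e^{-s}\big[H(T_{-s}x)-H(x)\big]\,ds.\tag{8}$$
The domination also gives $H(\{y\})\le e^sH(\{T_sy\})$ for $s\ge0$. An atom that is not fixed by the maps $T_s$ would therefore produce uncountably many atoms. So every atom is a fixed point.

Now assume that the coordinate is non-product.

*Case $\rho=0$, $\kappa\ne0$.* There is no fixed point, so $H$ is continuous. Since $T_{-s}x=x-\kappa s$, (8) shows that $m$ has the sign of $-\kappa$ throughout $(0,1)$. Take $a=b=0$ and $\varepsilon=\operatorname{sgn}\kappa$.

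*Case $\rho\ne0$.* The only fixed point is $x_0=-\kappa/\rho$, and $T_{-s}x-x_0=e^{-\rho s}(x-x_0)$. Put $a=H(x_0-)$ and $b=H(x_0)$. Non-degeneracy gives $b-a<1$, and the closure of $\{H(x):x\ne x_0\}$ is $[0,a]\cup[b,1]$. Letting $x\to x_0$ from either side in (8) gives $m(a)=m(b)=0$.

If $\rho>0$, then as $s\to\infty$ the value $H(T_{-s}x)$ increases to $a$ for $x<x_0$ and decreases to $b$ for $x>x_0$. If $\rho<0$, it decreases to $0$ for $x<x_0$ and increases to $1$ for $x>x_0$. So (8) gives the required strict signs, with $\varepsilon=\operatorname{sgn}\rho$.

Together with Lemma 1, this proves that condition 1 implies condition 2.

### 5.2 Constructing the scale

For the converse we assign to each $x$ the last threshold at which $F_t(x)$ is still at or above a fixed level. On this scale the conditional quantiles of $X$ move at unit speed.

**Lemma 5.** Let $d=1$ and $0\le p<q\le1$. Suppose $m_t\to m$ on $[p,q]$, $m(p)=m(q)=0$, and $m<0$ on $(p,q)$. Then there are a nondecreasing $L:\mathbb R\to[0,\infty]$ and a strictly increasing $\ell:(p,q)\to\mathbb R$ with the following property. Put $\ell=-\infty$ on $(0,p)$ and $\ell=+\infty$ on $(q,1)$. Whenever $u\in(0,1)\setminus\{p,q\}$ and $F_t(x_t)=u$,
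$$L(x_t)-t\to\ell(u).\tag{9}$$
If instead $m>0$ on $(p,q)$, the same holds with $L$ nonincreasing, $\ell$ strictly decreasing on $(p,q)$, and the two infinite values interchanged.

*Proof.* Replacing $X$ by $-X$ replaces $m_t(u)$ by $-m_t(1-u)$. So it suffices to treat the case $m<0$.

*Step 1: the limiting flow.* The maps $g_s$ of Lemma 3 are jointly continuous in $(s,u)$. By (4) and the Lipschitz bound, $g_{s+r}=g_r\circ g_s$. Passing to the limit in (5) gives $e^{-s}M(g_s(u))=\int_s^\infty e^{-r}g_r(u)\,dr$, and hence
$$\frac d{ds}M(g_s(u))=m(g_s(u)).\tag{10}$$

Let $p<u<q$. The right side of (10) is nonpositive, and it is negative at $s=0$. So $M(g_s(u))<M(u)$ for $s>0$. As $M$ is nondecreasing, $g_s(u)<u$. By the semigroup property, the orbit $s\mapsto g_s(u)$ decreases strictly as long as it is above $p$. Since $M$ is bounded, (10) shows that the limit of the orbit is a zero of $m$. That limit is therefore $p$.

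Consequently, for $p<u\le u'<q$ there is a unique time $\theta(u',u)\ge0$ at which the orbit of $u'$ reaches $u$. These times are additive, and positive when $u<u'$. Fix $u_0\in(p,q)$ and define
$$\ell(u)=\theta(u,u_0)\ \text{ for }u_0\le u<q,\qquad \ell(u)=-\theta(u_0,u)\ \text{ for }p<u\le u_0 .$$
This function is strictly increasing.

*Step 2: crossing the level $u_0$.* Let $u$ and $x_t$ be as in the statement, and fix $z\in\mathbb R$. We claim that for all large $t$,
$$F_{t+z}(x_t)>u_0\ \text{ if }z<\ell(u),\qquad F_{t+z}(x_t)<u_0\ \text{ if }z>\ell(u).\tag{11}$$

Suppose $z\ge0$. Then $F_{t+z}(x_t)=g_{t,z}(u)$. For $u\in(p,q)$ this tends to $g_z(u)$, which is above $u_0$ if $z<\ell(u)$ and below $u_0$ if $z>\ell(u)$. For $u>q$ it is at least $g_{t,z}(q)\to q$. For $u<p$ it is at most $g_{t,z}(p)\to p$.

Suppose $z<0$. Then
$$u=g_{t+z,-z}\big(F_{t+z}(x_t)\big),\qquad g_{t+z,-z}(u_0)\to g_{-z}(u_0).$$
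By Step 1, $g_{-z}(u_0)<u$ if $z<\ell(u)$, and $g_{-z}(u_0)>u$ if $z>\ell(u)$. Since $g_{t+z,-z}$ is nondecreasing, (11) follows.

*Step 3: no later return.* Define the nondecreasing function
$$L(x)=\sup\big(\{0\}\cup\{r\ge0:F_r(x)\ge u_0\}\big).$$
The first half of (11) gives $\liminf_t(L(x_t)-t)\ge\ell(u)$.

For the upper bound, fix $\delta>0$. By Step 1 and uniform convergence, there is $r_\delta$ such that $g_{r,s}(u_0)<u_0$ for all $r\ge r_\delta$ and $s\in[\delta,2\delta]$. Every $s\ge\delta$ is a finite sum of numbers in $[\delta,2\delta]$. Iterating (4), we find that if $r\ge r_\delta$ and $F_r(x)\le u_0$, then $F_{r+s}(x)<u_0$ for all $s\ge\delta$. In that case $L(x)\le r+\delta$.

The second half of (11) now gives $\limsup_t(L(x_t)-t)\le z+\delta$ for every $z>\ell(u)$ and every $\delta>0$. This proves (9). ∎

### 5.3 The sign pattern implies the model

Assume condition 2. By Lemma 1, $M_t\to M$ on $K$. Fix a coordinate and drop its index. Lemma 5 gives $(L_-,\ell_-)$ for the interval $[0,a]$ and $(L_+,\ell_+)$ for $[b,1]$. Put
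$$h=e^{\varepsilon L_+}-e^{\varepsilon L_-},$$
omitting a term if its interval is a single point. At least one term is present, since $b-a<1$.

By the sign pattern, $\varepsilon L_+$ is nondecreasing and $\varepsilon L_-$ is nonincreasing. Also $\varepsilon\ell_+=-\infty$ on $(0,b)$ and $\varepsilon\ell_-=-\infty$ on $(a,1)$.

The expression $\infty-\infty$ does not occur. If both terms were infinite at one point, then by monotonicity at least one would be infinite at every point. This contradicts (9) for $u\in(b,1)$. Hence $h$ is well defined and nondecreasing.

Let $Q_t$ be the quantile function of $F_t$. By (9), for $u\in(0,1)\setminus\{a,b\}$,
$$e^{-\varepsilon t}h(Q_t(u))\to z(u):=\begin{cases}-e^{\varepsilon\ell_-(u)},&u<a,\\ 0,&a\le u\le b,\\ e^{\varepsilon\ell_+(u)},&u>b.\end{cases}$$
The function $z$ is finite and nondecreasing. It is strictly increasing on $(0,a)$ and on $(b,1)$.

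Restore the indices. Under $P_t$, the variable $U^i_t$ is uniform and $X_i=Q^i_t(U_t^i)$ almost surely. Therefore
$$e^{-\varepsilon_it}h_i(X_i)-z_i(U^i_t)\to0\quad\text{in }P_t\text{-probability}.$$
The distribution function $H_i$ of $z_i(U_t^i)$ does not depend on $t$. It is non-degenerate, and its only possible atom is at $0$, with mass $b_i-a_i$. All its values lie in $[0,a_i]\cup[b_i,1]$. So by Lemma 4,
$$P_t\big(z_i(U^i_t)\le x_i\text{ for all }i\big)=C_t\big(H_1(x_1),\dots,H_d(x_d),1\big)$$
converges for every $x\in\mathbb R^d$. These laws have fixed margins, so they are tight and converge weakly to a probability law $H$ with margins $H_i$.

Thus $(h(X),Y)$ is CEV with $\alpha^i_t=e^{\varepsilon_it}$ and $\beta_t=0$. Every coordinate has $\rho=\varepsilon_i\neq0$. This completes the proof of Theorem A. ∎

**Proof of Corollary D.** Given $f$, apply §5.1 to whichever of $f$ and $-f$ is nondecreasing. Then $\rho=1$, $x_0=0$ and $a=b\in\{0,1\}$. So the curve stabilises everywhere and $m$ has no interior zero. Conversely, if $m$ has no interior zero, it has constant sign on $(0,1)$ by continuity. Take $f=e^L$, with $L$ from Lemma 5 on $[0,1]$.

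For a product limit, $T_s$ is the identity. Choose a continuity point $x$ with $0<H(x)<1$. By (8), $H(x)$ is an interior zero of $m$. ∎

## 6. Proof of Theorem C

We use the classical Chernoff–Savage linearisation; see [16] for bivariate rank statistics. What is needed here is a remainder bound that is uniform over all copulas. Below, $c$ denotes absolute constants. We use two standard results.

* *Rearrangement inequality* [9]. If $U,V$ are uniform, with any joint law, and $f,g\ge0$ are nonincreasing, then $Ef(U)g(V)\le\int_0^1fg$.
* *Mean central limit theorem* [8]. For i.i.d. centred $\xi_j$ with variance $\sigma^2>0$,
$$d_W\Big(k^{-1/2}\sum_{j\le k}\xi_j,\ N(0,\sigma^2)\Big)\le\frac{E|\xi_1|^3}{\sigma^2\sqrt k}.$$

Condition on $\tau$. In Steps 1–3 write $C=C_\tau$. As in Lemma 1, we have an i.i.d. sample $(U_j,V_j)_{j\le k}$ from $C$. In this section $R_j$ and $S_j$ denote the ranks of $U_j$ and $V_j$. Put $\delta_j=\log(R_j/(kU_j))$ and $\delta_j'=\log(S_j/(kV_j))$. Then
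$$\widehat I^+=\frac1k\sum_j\big(\log U_j\log V_j+\delta_j\log V_j+\delta'_j\log U_j+\delta_j\delta_j'\big).\tag{12}$$

*Step 1: linearising the logarithm.* Let
$$\Delta_j=\frac1k\sum_{i\ne j}\Big(\frac{\mathbf 1\{U_i\le U_j\}}{U_j}-1\Big).$$
Condition on $(U_j,V_j)=(u,v)$, and put $y=ku$ and $\zeta=R_j/y$. Since $R_j-1$ is binomial with parameters $k-1$ and $u$,
$$E\zeta\le1+1/y,\qquad E\zeta^{-1}=1-(1-u)^k\le1 .$$
Both $\log^2\zeta$ and $\zeta-1-\log\zeta$ lie between $0$ and $\zeta-2+\zeta^{-1}$. Also $\zeta-1-\Delta_j=(1-u)/y$. Hence, conditionally, $E\delta_j^2\le1/y$ and $E|\delta_j-\Delta_j|\le2/y$.

For $y<1$ we use instead $0\le\delta_j\le|\log y|+R_j-1$, together with $E(R_j-1)^2\le2$ and $E|\Delta_j|\le2$. In all cases both conditional expectations are at most $c\,r(y)$, where $r$ is the decreasing function
$$r(y)=1+\log^2y\quad(y<1),\qquad r(y)=1/y\quad(y\ge1).$$
The Cauchy–Schwarz and rearrangement inequalities now give
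$$E|\delta_j\delta_j'|\le c\int_0^1r(ku)\,du\le\frac{c\log k}k,$$
$$E|(\delta_j-\Delta_j)\log V_j|\le c\int_0^1|\log u|\,r(ku)\,du\le\frac{c\log^2k}k .$$

*Step 2: projection.* We have $k^{-1}\sum_j\Delta_j\log V_j=k^{-2}\sum_{i\ne j}\varphi_{ij}$, where
$$\varphi_{ij}=\Big(\frac{\mathbf 1\{U_i\le U_j\}}{U_j}-1\Big)\log V_j .$$
The conditional mean of $\varphi_{ij}$ is $0$ given observation $j$, and $1-\eta_1(U_i)$ given observation $i$.

Split $\varphi_{ij}=\varphi^0_{ij}+\varphi^1_{ij}$ according to whether $U_j\le1/k$ or $U_j>1/k$. Each part still has conditional mean zero given observation $j$. By rearrangement,
$$E|\varphi^0_{ij}|\le2\int_0^{1/k}|\log u|\,du\le\frac{c\log k}k,\qquad E(\varphi_{ij}^1)^2\le\int_0^1\log^2u\,\min(k,1/u)\,du\le c\log^3k .$$

Subtract from each part its conditional mean given observation $i$, as in Hoeffding's decomposition [10]. The centred $\varphi^1$-terms belonging to different unordered pairs are uncorrelated. Their sum divided by $k^2$ therefore has $L^2$-norm at most $c\,k^{-1}\log^{3/2}k$. The corresponding $\varphi^0$-sum has $L^1$-norm at most $c\,k^{-1}\log k$. What remains is
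$$\frac{k-1}{k^2}\sum_i(1-\eta_1(U_i)).$$
Since $E\eta_1(U_i)=1$, replacing the prefactor by $1/k$ costs at most $2/k$ in $L^1$.

The third term of (12) is treated symmetrically. With $\xi_j$ the copy of $\xi_C^+$ computed from $(U_j,V_j)$, we obtain
$$E\Big|\widehat I^+-I^+(C)-\frac1k\sum_j\xi_j\Big|\le\frac{c\log^2k}k.\tag{13}$$

*Step 3: normal approximation.* Rearrangement gives
$$0\le\eta_1(u)\le\int_0^1|\log w|\min(1/u,1/w)\,dw=1+|\log u|+\tfrac12\log^2u,$$
and likewise for $\eta_2$. So $\xi_j$ is centred and
$$|\xi_j|\le c\,(1+\log^2U_j+\log^2V_j).\tag{14}$$

Let $\sigma^2=E\xi_j^2$. If $\min(U_j,V_j)>k^{-2}$, then $|\xi_j|\le c\log^2k$. The complementary event has probability at most $2k^{-2}$. By (14) and Cauchy–Schwarz,
$$E|\xi_j|^3\le c\,\sigma^2\log^2k+c/k .$$
If $\sigma^2\ge1/k$, the mean central limit theorem gives a distance of at most $c\,k^{-1/2}\log^2k$. If $\sigma^2<1/k$, the distance is trivially at most $2\sigma\le2k^{-1/2}$. Together with (13), this proves the stated bound for $\widehat I^+$.

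Replacing $X$ by $-X$ gives (13) and (14) for $\widehat I^-$, with $1-U_j$ in place of $U_j$. Step 3 then applies to $\widehat I^-$, and to every fixed linear combination of the two statistics.

*Step 4: passing to the limit.* Let copulas $C^{(n)}$ converge to $C$, and realise the corresponding pairs so that they converge almost surely. Their margins are fixed, so uniform integrability gives convergence of $I^\pm$ and pointwise convergence of $\eta_1$ and $\eta_2$. These two functions are monotone with continuous limits, so they converge locally uniformly on $(0,1]$. Hence the variables $\xi^\pm$ converge almost surely. By (14), their second moments converge too.

So $I^\pm$ and the covariance matrix are continuous functions of the copula. If $C_t\to C$ and $k$ is intermediate, then $C_\tau\to C$ in probability. Consistency follows, and joint normality follows by the Cramér–Wold device.

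For $C=\Pi$ we have $\eta_1(u)=\eta_2(u)=-\log u$, so
$$\xi^+=(1+\log U)(1+\log V),\qquad \xi^-=(1+\log(1-U))(1+\log V).$$
Both variances equal $1$. The covariance is $1-\pi^2/6$, because $\int_0^1\log u\log(1-u)\,du=2-\pi^2/6$. ∎

**Remark (the Das–Resnick theorem in every dimension).** For $d=1$ and $C_t\to C$, Fubini's theorem gives
$$I^+(C)-1=\int_0^1\frac{m(u)}u\,du,\qquad I^-(C)-1=-\int_0^1\frac{m(u)}{1-u}\,du.\tag{15}$$
A non-product coordinate with continuous limit law has $a=b$ in Theorem A. The sign pattern then gives
$$a(I^+-1)+(1-a)(I^--1)=\int_0^1\frac{(a-u)\,m(u)}{u(1-u)}\,du\ne0 .$$
A product coordinate has $m\equiv0$ by (8). So by Theorem B, in a CEV model with continuous $H_i$, the limit makes $X$ independent of $Y$ if and only if all $2d$ coordinatewise Hillish statistics tend to $1$.

## 7. Proof of Proposition E

**Part 1.** Choose continuous distribution functions $G_0,G_1,\dots$ of laws on $[0,1]$ such that every continuous distribution function of a law on $[0,1]$ is a uniform subsequential limit. Put $\Gamma_{j^2}=G_j$ and interpolate linearly in $t$ to define $\Gamma_t$. Let $Y=Z$ be standard exponential, and let $X$ have conditional distribution function $\Gamma_t$ given $Z=t$.

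For $t\ge j^2$ and $s\ge0$ we have $\|\Gamma_{t+s}-\Gamma_t\|\le s/(2j+1)$. Since $F_t=\int_0^\infty e^{-s}\Gamma_{t+s}\,ds$, it follows that $\|F_t-\Gamma_t\|\to0$ and $\|F_{t+s}-F_t\|\to0$. By (4), $C_t\to\Pi$. Moreover, every probability law on $[0,1]$ is a weak limit of continuous laws, and hence of $F_{t_n}$ for some $t_n\to\infty$.

Suppose $(h(X),Y)$ is CEV with $h$ nondecreasing. The limit $H$ is non-degenerate, $X$ has no atoms, and $h$ has only countably many discontinuities. So $h$ takes distinct finite values at two continuity points $x_1<x_2$ in $(0,1)$.

Fix $p\in(0,1)$ and choose $t_n\to\infty$ such that $F_{t_n}$ converges weakly to the law with masses $p$ at $x_1$ and $1-p$ at $x_2$. The $P_{t_n}$-law of $h(X)$ then tends to a two-point law whose lower atom has mass $p$. By convergence of types, $H$ is also such a law. This cannot hold for every $p$.

**Part 2.** The example is a gluing of comonotone and countermonotone copulas, a construction studied in [15, 6]. Fix $\lambda\in[0,\frac12]$. Let $V$ be uniform and $Y=1/V$. Using independent choices, put
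$$X'=\begin{cases}\lambda V&\text{with probability }2\lambda,\\ \frac12-(\frac12-\lambda)V&\text{with probability }1-2\lambda,\end{cases}$$
and let $X$ be $X'$ or $1-X'$ with probability $\frac12$ each. Then $X$ is uniform and determines $Y$ almost surely.

Under $P_t$, the variable $U_t$ is given by the same formulas with $V_t$ in place of $V$. So $C_t=C_0$ for all $t$. Direct calculation gives $m(1-u)=-m(u)$ and
$$m(u)=u\log\frac\lambda u\ \text{ on }(0,\lambda),\qquad m(u)=(\tfrac12-u)\log\frac{\frac12-u}{\frac12-\lambda}\ \text{ on }(\lambda,\tfrac12).$$
By (15),
$$I^\pm(C_0)-1=\int_0^{1/2}m(u)\Big(\frac1u-\frac1{1-u}\Big)du .$$
This is continuous in $\lambda$, negative at $\lambda=0$ and positive at $\lambda=\frac12$. Choose $\lambda\in(0,\frac12)$ where it vanishes. Theorem C then gives $\widehat I^\pm\to1$.

Given $\tau$, Kendall's tau is a $U$-statistic with a bounded kernel. Its mean is zero by the symmetry $X\mapsto1-X$, so it tends to $0$ in probability.

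Finally, $m$ has exactly three zeros in $(0,1)$. By §5.1, a CEV model with continuous $H$ on any monotone scale would force either $m\equiv0$ or at most one interior zero. ∎

Taking $\lambda=0$ in this family gives a non-product CEV model with continuous $H$ for which Kendall's tau tends to $0$. This confirms the doubt expressed in [1] that a zero limit of Kendall's tau implies a product measure.
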